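\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\f}{\mathbf f}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\tr}{\operatorname{tr}}

\title{Geometric quantum loop groups and critical $K$-theoretic Hall algebras of symmetric quivers with potential}
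\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every symmetric quiver with potential, and every torus preserving the potential, we identify the two halves of the quantum loop group defined by critical stable envelopes. They are the critical $K$-theoretic Hall algebra and the opposite of its nilpotent version. The isomorphisms hold over the representation ring and need no K\"unneth formula. When a K\"unneth formula is available, we also prove the triangular decomposition. For Nakajima quiver varieties, the Maulik--Okounkov quantum loop group becomes the double of the preprojective Hall algebra once the elements $1-q^k$ are inverted, for any torus on which $q$ is nontrivial. This localisation is sharp: we compute the integral positive half, and it is a proper subalgebra of the preprojective Hall algebra.
\end{abstract}

\tableofcontents

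\section{Introduction}

\subsection{Quantum groups from Hall algebras and from $R$-matrices}

\subsubsection{}
A quiver gives rise to a quantum loop group in two ways. One can double the $K$-theoretic Hall algebra (KHA) of its stack of representations. One can also build $R$-matrices from stable envelopes on framed moduli spaces and take the algebra generated by their matrix coefficients. The second construction is due to Maulik and Okounkov (MO) in cohomology \cite{MO19}, and to Okounkov and Smirnov in $K$-theory \cite{O15,OS22}. The two results are expected to agree.

\subsubsection{}
For Nakajima varieties the cohomological comparison is proved in \cite{BD23,SV23}. In $K$-theory, Negu\c{t} \cite{N23} embedded the localised double of the preprojective KHA in the MO quantum loop group, and reduced surjectivity to a conjecture on the coproduct. He requires the torus to contain a subgroup contracting all arrows. Zhu \cite{Z25} then stated the isomorphism for the full torus, both over the field of fractions and over the representation ring.

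\subsubsection{}
The preprojective setting is the case of a tripled quiver with its cubic potential. For a general symmetric quiver with potential, the KHA was defined by P\u{a}durariu \cite{Pa19}. The stable envelopes were constructed by Cao, Okounkov, Zhou and Zhou \cite{COZZ1}, who study the resulting shifted Yangians in \cite{COZZ2}. Extending the $K$-theoretic comparison to this setting is posed as a problem in \cite[\S1.5]{Z25}. It is the subject of this paper.

\subsection{Main results}

Let $(Q,\varphi)$ be a symmetric quiver with potential, let $T$ be a torus preserving $\varphi$, and put $\sR=K_T(\mathrm{pt})$. Write $\A^+$ for the critical KHA, $\A^-$ for the opposite of the nilpotent KHA of $(Q,-\varphi)$, and $\A^0$ for the algebra of tautological operators. Together they generate an algebra $\A^{ext}$ of operators on the critical $K$-theory of framed moduli spaces.

The geometric quantum loop group $U_\F$ depends on a family $\F$ of framings, each with an extension of the potential. Its halves $U^\pm_\F$ are generated by the matrix coefficients of the triangular factors of the $R$-matrices (Definition~\ref{def:U}). The \emph{free} framings are those of \S\ref{ss:framings} for which the potential does not involve the framing maps.

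\begin{thm}\label{thm:A}
Let $(Q,\varphi)$ and $T$ be arbitrary, and let $\F$ contain the free framings. The Hall actions give isomorphisms of $\sR$-algebras
\[
\A^+\cong U^+_\F,\qquad \A^-\cong U^-_\F .
\]
In particular $U_\F=\A^{ext}$.
\end{thm}

The second result treats other families. It uses two conditions over a localisation $\sR'$ of $\sR$, stated in \S\ref{sec:halves}. Condition (K) asks for the K\"unneth formula and a perfect pairing on the framed moduli spaces. Condition (N) says that the incoming and outgoing framing spaces have sufficiently different weights. It holds with $\sR'=\sR$ if $\F$ contains the free framings.

\begin{thm}\label{thm:B}
Let $\F$ satisfy {\rm(K)} and {\rm(N)} over $\sR'$. Then over $\sR'$ we have $\A^\pm\cong U^\pm_\F$, and multiplication
\[
\A^+\otimes\A^0\otimes\A^-\longrightarrow U_\F
\]
is bijective. The coproduct defined by the stable envelope of slope $s$ is the Drinfeld coproduct conjugated by the triangular factor $R_s^+$.
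\end{thm}

Now let $Q$ be any quiver. Let $\A^+_Q$ and $\A^{nilp}_Q$ be its preprojective and nilpotent preprojective KHAs, and let $U^{MO}$ be its MO quantum loop group.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item[(a)] Let $T$ be any torus mapping to $\mathbb C_q^*\times\prod_e\mathbb C^*_{t_e}$ on which $q\ne1$. After inverting $1-q^k$ for all $k\geq1$,
\[
U^{MO}\cong\A_Q^+\otimes\A^0\otimes(\A_Q^{nilp})^{op},
\]
compatibly with the actions on the $K$-theory of Nakajima varieties.
\item[(b)] For the full torus, and without localisation, $U^{MO,+}$ is the subalgebra of $\A^+_Q$ generated by tautological classes times the virtual structure sheaves of the preprojective stacks. In the degree of a simple root it equals $(1-q)\A_Q^+$.
\item[(c)] For $Q=A_1$, the equality $U^{MO,+}\otimes\sR'=\A^+_Q\otimes\sR'$ forces every $1-q^k$ to be invertible in $\sR'$.
\end{enumerate}
\end{thm}

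\noindent\textbf{Remark.} Part (a) gives an independent proof of the localised algebra isomorphism of \cite{Z25}, with fewer denominators and for all subtori on which $q\neq1$. Part (b) shows that the integral assertion of \cite[Theorem 1.1]{Z25} needs correction when the integral form is generated by matrix coefficients, as it is there. The simplest symptom is that the off-diagonal entries of the trigonometric $R$-matrix are divisible by $1-q$. By Theorem~\ref{thm:A}, the whole integral KHA does appear once free framings are admitted as auxiliary spaces.

\subsection{Strategy of the proof}

A stable envelope is obtained by lifting a class to a window on the stack and then taking a Hall product \cite{COZZ1}. The proof has three steps.
\begin{enumerate}
\item We restrict this formula to the fixed locus. Every matrix coefficient of $R^+$ then appears as a Hall operator. A duality argument treats $R^-$.
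\item As the framing grows, the window contains any given factorisation. This exhibits every Hall operator as a single matrix coefficient, with no denominators.
\item We compare the expansions of one series at $0$ and at $\infty$. This gives faithfulness, generation for smaller families, and normal ordering.
\end{enumerate}
No generators or shuffle presentation of the Hall algebra are used.

\subsection{Outline of the paper}

Section~\ref{sec:kha} sets up the Hall algebras and their modules. Section~\ref{sec:stab} computes the $R$-matrices. Theorem~\ref{thm:A} is proved in Section~\ref{sec:halves}, Theorem~\ref{thm:B} in Section~\ref{sec:triangular}, and Theorem~\ref{thm:C} in Section~\ref{sec:MO}.

\subsection{Related works and open problems}

\subsubsection{}
The link between vacuum coefficients of $R$-matrices and nonabelian stable envelopes goes back to \cite{AO17}. Lemma~\ref{lem:green} is a module version of the compatibility of product and coproduct in \cite{Pa21,Li22}. Extracting generators from vacuum coefficients is a device of \cite{MO19,N23,Z25}. The subalgebra in Theorem~\ref{thm:C}(b) is the image of the loop-nilpotent KHA, whose generators were found by Jindal and Negu\c{t} \cite{JN26}. For integral $RTT$ forms in type $A$, see \cite{FT19}.

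\subsubsection{}
Three questions are not settled here. First, we prove the triangular decomposition only under (K). Some such hypothesis is needed even to let $R$-matrices act on tensor products, and the K\"unneth formula does fail for some potentials \cite[Example 1.3]{ZZ26}. Second, we determine the negative half of $U^{MO}$ only after inverting the $1-q^k$. Third, we do not treat the wall-by-wall refinement considered in \cite{Z25}.

\section{Critical Hall algebras and their geometric modules}\label{sec:kha}

\subsection{Framings}\label{ss:framings}

Let $Q=(I,E)$ be a finite symmetric quiver, with loops allowed. The torus $T$ scales each arrow $e$ by a character $\tau_e$. We pass to finite covers of all tori, so that the weights of arrows and framing spaces have square roots.

The group $K(X,\varphi)$ is the Grothendieck group of the idempotent complete category of equivariant matrix factorisations. One may use $2$-periodic factorisations. One may also use factorisations graded by an auxiliary $\mathbb C^*$ that acts with even weights and gives the potential weight $2$. An object is \emph{supported} on $Z$ if it vanishes on the complement of $Z$. We use exterior products, pullbacks, pushforwards along maps proper on supports, and the base change, projection and self-intersection formulas; see \cite{VV23,COZZ1}.

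A \emph{framing} $\f$ consists of a torus $T_\f$, two $T\times T_\f$-modules $W_i^{in},W_i^{out}$ of equal dimension $w_i$ for each $i\in I$, and an invariant extension of $\varphi$. The extension adds a \emph{coupling term}, which is a linear combination of matrix entries of the maps $BpA$. Here $A:W^{in}\to V$ and $B:V\to W^{out}$ are the framing maps, and $p$ is a path. We write $\varphi$ for the extended potential too, and put
\[
\sR_\f=K_{T\times T_\f}(\mathrm{pt}),\qquad
\hbar_\f^{\bn}=\prod_i\big(\det W_i^{out}/\det W_i^{in}\big)^{n_i}.
\]
The sum $\f_1\oplus\f_2$ has torus $T_{\f_1}\times T_{\f_2}$ and the sum of the coupling terms. The framing $a\f$ is obtained by tensoring the framing spaces with a new character $a$. A \emph{family} is a collection of framings closed under these two operations. The \emph{free framings} have no coupling term, and have $W_i^{in}=\mathbb C^{2N}$, $W_i^{out}=u\,\mathbb C^{2N}$ and $T_\f=\mathbb C_u^*$, for $N\geq1$.

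A \emph{type} is a pair $\gamma=(\bv,\f)$ with $\bv\in\mathbb N^I$. Unframed types are denoted by their dimension vectors. Let $\fM_\gamma$ be the stack of representations of type $\gamma$, a linear space modulo $G_\bv=\prod GL(V_i)$. Let $\M_\gamma\subset\fM_\gamma$ be the locus where the image of $A$ generates $V$. This \emph{stable locus} is a smooth variety, projective over the affine quotient. The coordinate ring of the affine quotient is generated by traces of cycles and entries of the maps $BpA$. A representation is \emph{nilpotent} if all these functions vanish on it.

\subsection{Hall products}

On $\fM_\gamma\times\fM_{\gamma'}$ define
\begin{multline*}
N(\gamma,\gamma')=\sum_{e:i\to j}\tau_e\Hom(V_i,V_j')\\
+\sum_i\Big(\Hom(W_i^{in},V_i')+\Hom(V_i,W_i'^{\,out})-\Hom(V_i,V_i')\Big).
\end{multline*}
Its rank $c(\gamma,\gamma')$ is symmetric in the two arguments. Fix a bimultiplicative function $\epsilon(\gamma,\gamma')$ of the gauge and framing dimensions, with values in signed characters of $T$. It serves only to accommodate different normalisations, and one may take $\epsilon=1$. With $\wedge^*=\sum_j(-1)^j\wedge^j$, put
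\[
\mathcal L(\gamma,\gamma')=\epsilon(\gamma,\gamma')\det N(\gamma,\gamma')^{1/2},\qquad
\E(\gamma,\gamma')=\mathcal L(\gamma,\gamma')\wedge^*N(\gamma,\gamma')^\vee .
\]
To give a meaning to the square root, let $\Theta_\gamma=\prod_i(\det V_i)^{c(\gamma,\mathbf e_i)}$ and twist the $T\times T_\f$-equivariant groups by a formal factor:
\[
\sH_\gamma=K(\fM_\gamma,\varphi)\,\Theta_\gamma^{1/2},\qquad
\sK_\gamma=K(\M_\gamma,\varphi)\,\Theta_\gamma^{1/2},\qquad
\sK(\f)=\bigoplus_\bv\sK_{(\bv,\f)} .
\]
Then $\mathcal L(\gamma,\gamma')\,(\Theta_\gamma\Theta_{\gamma'}/\Theta_{\gamma+\gamma'})^{1/2}$ is an honest line bundle, up to sign.

Consider the stack of extensions with subobject of type $\gamma$ and quotient of type $\gamma'$. It has a smooth map $\mathrm{gr}$ to $\fM_\gamma\times\fM_{\gamma'}$, and a proper map $\pi$ to $\fM_{\gamma+\gamma'}$ with virtual normal bundle $N(\gamma,\gamma')$. The Hall product is
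\[
x*y=\pi_*\big(\mathcal L(\gamma,\gamma')\otimes\mathrm{gr}^*(x\boxtimes y)\big).
\]
The KHA is $\A^+=\bigoplus_\bn\sH_\bn$. Each $\sH_\bn$ is further graded by the weight of the scalars in $G_\bn$, which we call the \emph{degree}.

A quotient of a stable representation is stable. So the product induces maps
\[
\act:\sH_\gamma\times\sK_{\gamma'}\to\sK_{\gamma+\gamma'},\qquad (x,\beta)\mapsto x\cdot\beta .
\]
In particular $\A^+$ acts on $\sK(\f)$. We write $\emptyset_\f$ for the type $(\mathbf 0,\f)$ and also for the class $1$ in this type.

The symbol $a\gamma$ means that all spaces of $\gamma$ are tensored with $a$. This identifies $\sH_{(\bv,a\f)}$ with $\sH_{(\bv,\f)}[a^{\pm1/2}]$. The class $\E$ is multiplicative in each argument and is unchanged when both arguments are scaled. The class $\E(a\gamma,\gamma')$ expands as an invertible Laurent series at $a=0$ and at $a=\infty$. Its leading terms are signed line bundles times $a^{-c/2}$ and $a^{c/2}$ respectively, where $c=c(\gamma,\gamma')$. \emph{Formulas involving such series are asserted for each of the two expansions.}

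Put $N_{12}=N(a\gamma_1,\gamma_2)$ and $N_{21}=N(\gamma_2,a\gamma_1)$. Since $Q$ is symmetric,
\[
h:=\det N_{12}\det N_{21}=\hbar_{\f_1}^{\bv_2}\hbar_{\f_2}^{\bv_1}\prod_{e:i\to j}\tau_e^{v_{1,i}v_{2,j}+v_{2,i}v_{1,j}}
\]
is a character. With $\eta=(-1)^{c(\gamma_1,\gamma_2)}\epsilon(\gamma_1,\gamma_2)/\epsilon(\gamma_2,\gamma_1)$ we get
\begin{equation}\label{eq:cartan}
\frac{\E(a\gamma_1,\gamma_2)}{\E(\gamma_2,a\gamma_1)}=
\begin{cases}
\eta\, h^{1/2}\wedge^*(N_{12}^\vee-N_{21})=\eta\,h^{1/2}+O(a)&\text{at }a=0,\\
\eta\, h^{-1/2}\wedge^*(N_{12}-N_{21}^\vee)=\eta\,h^{-1/2}+O(a^{-1})&\text{at }a=\infty.
\end{cases}
\end{equation}

\subsection{The nilpotent theory and the double}

A superscript $\vee$ on one of our constructions means that it is performed with $-\varphi$ and with $\epsilon^\vee(\gamma,\gamma')=\epsilon(\gamma',\gamma)^{-1}$. The groups $\sH^\vee_\gamma$ and $\sK^\vee_\gamma$ are moreover taken with nilpotent supports. The nilpotent KHA is $\A^\vee=\bigoplus_\bn\sH^\vee_\bn$, and $\A^-=(\A^\vee)^{op}$.

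The nilpotent locus of $\M_\gamma$ is projective, and the canonical bundle $\omega_{\M_\gamma}$ is a character. So there is a pairing
\[
\sK_\gamma^\vee\times\sK_\gamma\to\sR_\f,\qquad \langle y,x\rangle=\chi\big(\M_\gamma,\,y\otimes x\otimes\omega_{\M_\gamma}^{1/2}\big).
\]
The same formula is used whenever $y\otimes x$ has proper support.

An element $G\in\sH_\bn^\vee$ defines a lowering operator $G^t:\sK_{\gamma+\bn}\to\sK_\gamma$, by using the Hall correspondence in the opposite direction. The projection to $\M_\gamma$ is proper on the support of $G$, because a nilpotent subobject does not change the values of the invariant functions. We have $\langle G\cdot y,x\rangle=\langle y,G^tx\rangle$, and $\A^-$ acts on $\sK(\f)$ in this way.

Let $\A^0$ be the commutative algebra of operators on $\prod_{\f\in\F}\sK(\f)$ generated by multiplication by:
\begin{itemize}
\item exterior powers of $V_i,W_i^{in},W_i^{out}$ and of their duals;
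\item $\sR$-valued functions of $\bv$;
\item $(\hbar_\f^{\mathbf e_i})^{\pm1/2}$, and $\chi^{w_i}$ for signed characters $\chi$ of $T$.
\end{itemize}
The \emph{double} $\A^{ext}$ is the algebra of operators generated by $\A^+$, $\A^0$ and $\A^-$.

\medskip
\noindent\textbf{Conventions.} Every construction below can be carried out on the product with an auxiliary smooth quotient stack $Y$ with potential. One can also impose supports in a closed subset of (affine quotient)$\times Y$. Formulas written for $\alpha\boxtimes\beta$ are meant for arbitrary classes on the product, so no K\"unneth formula is implied.

Taking $Y$ to be the source of an operator and applying the operator to the diagonal gives its kernel. Hence our operators on $\sK(\f)$ come with transposes on $\sK^\vee(\f)$. An \emph{operator} means such a pair. If the pairing is perfect, the transpose carries no extra information.

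\subsection{Windows}

A \emph{slope} is a vector $s\in\mathbb R^I$ with $s\cdot\bk\notin\frac12\mathbb Z$ for all $\bk\in\mathbb N^I\setminus0$. Let $\lambda_\bk$ be the cocharacter of $G_\bv$ scaling a coordinate subspace of dimension $\bk$. Consider the representations $U$ of $G_\bv$, twisted by $\Theta_\gamma^{1/2}$, all of whose weights $\chi$ satisfy
\begin{equation}\label{eq:window}
|\langle\chi,\lambda_\bk\rangle-s\cdot\bk|\leq\tfrac12\,c(\gamma-\bk,\bk)\qquad\text{for all }\mathbf 0\le\bk\le\bv .
\end{equation}
The \emph{window} $\mathbb W_s$ is the thick subcategory generated by factorisations on $\fM_\gamma$ whose terms are direct summands of such bundles $U\otimes\mathcal O$.

\begin{thm}[{\cite[Theorem 3.2]{HLS20}}, \cite{COZZ1}]\label{thm:window}
For a framed type $\gamma$, restriction is an equivalence from $\mathbb W_s$ to the category of factorisations on $\M_\gamma$.
\end{thm}

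In \cite{HLS20} the inequalities are imposed for all cocharacters; they follow from \eqref{eq:window} by piecewise linearity. The theorem there says that the window bundles restrict to a tilting generator with unchanged endomorphism algebra. This yields the version with potentials, parameters and supports used in \cite{COZZ1}. We write $\Psi_s:\sK_\gamma\to\sH_\gamma$ for the resulting lift.

\begin{prop}\label{prop:KN}
The map $\alpha\boxtimes F\mapsto\Psi_s(\alpha)*F$ is an isomorphism
\[
\bigoplus_{\bk}K(\M_{\gamma-\bk}\times\fM_\bk,\varphi)\longrightarrow\sH_\gamma .
\]
Suppose that $X\in\sH_\gamma$ restricts to zero on $\M_{\gamma-\bk}\times\fM_\bk$ for all $\bk<\bv$. Then $X=\emptyset_\f*F$ for some $F$.
\end{prop}

\begin{proof}
The Kempf--Ness stratum $S_\bk$ is the locus where the subrepresentation generated by $A$ has codimension $\bk$. Its centre is $\M_{\gamma-\bk}\times\fM_\bk$. By the semiorthogonal decompositions of \cite{HL15,BFK19}, adding one stratum to an open union of strata gives a split exact sequence of $K$-groups. The new summand is the $K$-group of the centre, pulled back to the stratum and pushed forward.

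The class $\Psi_s(\alpha)*F$ is supported on the strata $S_{\bk'}$ with $\bk'\geq\bk$. Away from those with $\bk'>\bk$, it is the pushforward from $S_\bk$ of $\mathcal L\otimes(\alpha\boxtimes F)$. This proves the first claim.

For the second, let $X_\bk$ be a nonzero component of $X$ with $\bk$ minimal. Then $X$ restricts to $\E(\gamma-\bk,\bk)X_\bk$ on the centre of $S_\bk$. This is nonzero, since $\E$ is invertible as a series. Hence $\bk=\bv$.
\end{proof}

\subsection{Restriction to fixed loci}

For the framing $a\f_1\oplus\f_2$, the fixed locus of $\mathbb C_a^*$ is a union of products $\M_{\gamma_1}\times\M_{\gamma_2}$, on which $V=aV_1\oplus V_2$. On varieties, and in the same way on stacks, put
\[
\Delta_{\gamma_1,\gamma_2}(x)=\frac{x(aV_1\oplus V_2)}{\E(a\gamma_1,\gamma_2)},\qquad
\Delta^{op}_{\gamma_1,\gamma_2}(x)=\frac{x(aV_1\oplus V_2)}{\E(\gamma_2,a\gamma_1)} .
\]
Let $\Delta$ and $\Delta^{op}$ be the sums over all components.

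For a smooth variety $Z$, Thomason's theorem \cite{Th92} gives
\begin{equation}\label{eq:thomason}
[\mathcal O_Z]=\sum_j j_*\big(1/\wedge^*N_j^\vee\big)
\end{equation}
after inverting the elements $1-\chi a^k$ with $k\ne0$. Here $j$ runs over the embeddings of the fixed components, and $\chi$ over the characters of the remaining torus. We may multiply \eqref{eq:thomason} by any factorisation. The normal bundle of $\M_{\gamma_1}\times\M_{\gamma_2}$ is $N_{12}+N_{21}$, so for proper supports we obtain
\begin{equation}\label{eq:pairing}
\langle y,x\rangle=\langle\Delta^\vee y,\Delta^{op}x\rangle=\langle\Delta^{op,\vee}y,\Delta x\rangle .
\end{equation}

\begin{lem}\label{lem:green}
Let $x\in\sH_\sigma$ and $\beta\in\sK_\kappa$. Suppose that each of the two framings is split into a part scaled by $a$ and an unscaled part, either of which may be zero. Then
\begin{equation}\label{eq:green}
\Delta(x\cdot\beta)=\sum_{\substack{\sigma=\sigma_1+\sigma_2\\ \kappa=\kappa_1+\kappa_2}}(\act\times\act)\left(\frac{\E(\sigma_2,a\kappa_1)}{\E(a\kappa_1,\sigma_2)}\;\Delta_{\sigma_1,\sigma_2}(x)\boxtimes\Delta_{\kappa_1,\kappa_2}(\beta)\right),
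\end{equation}
where $\sigma_1$ acts on $\kappa_1$ and $\sigma_2$ acts on $\kappa_2$. The same holds for $\Delta^{op}$ with the two factors interchanged.
\end{lem}

\begin{proof}
Over the stable locus, $\pi$ is a projective morphism $Z\to\M_{\sigma+\kappa}$ of smooth varieties. The fixed locus of $Z$ is the union of the products of the correspondences for $(\sigma_1,\kappa_1)$ and $(\sigma_2,\kappa_2)$. On such a product, the moving part of $N(\sigma,\kappa)$ is $N(a\sigma_1,\kappa_2)+N(\sigma_2,a\kappa_1)$.

Multiply $\mathcal L\otimes\mathrm{gr}^*(x\boxtimes\beta)$ by \eqref{eq:thomason}, apply $\pi_*$, and restrict using the self-intersection formula. The restriction of $x\cdot\beta$ to the fixed locus is then
\[
\sum(\act\times\act)\big(\E(a\sigma_1,\kappa_2)\,\E(\sigma_2,a\kappa_1)\;x|_{\sigma_1,\sigma_2}\boxtimes\beta|_{\kappa_1,\kappa_2}\big).
\]
Now divide by $\E(a\sigma_1,\sigma_2)\E(a\sigma_1,\kappa_2)\E(a\kappa_1,\sigma_2)\E(a\kappa_1,\kappa_2)$, which is the denominator of $\Delta$.
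\end{proof}

For unframed $x=F$, formula \eqref{eq:green} reads $\Delta(F\cdot\beta)=\Delta(F)\Delta(\beta)$. The operator $\Delta(F)$ so defined is the usual \emph{Drinfeld coproduct}, the ratio of Euler classes being the Cartan current. Its term acting on the first factor alone is $F\otimes1$. Likewise, the term of $\Delta^{op}(F)$ acting on the second factor alone is $1\otimes F$.

\section{Stable envelopes and quantum loop groups}\label{sec:stab}

\subsection{The triangular factors of the $R$-matrix}

Following \cite{COZZ1}, define maps with values in $\sK(a\f_1\oplus\f_2)$ by
\[
\Stab^+_s(\alpha\boxtimes\beta)=\Psi_s(\alpha)\cdot\beta,\qquad
\Stab^-_s(\alpha\boxtimes\beta)=\Psi_s(\beta)\cdot\alpha .
\]
Here $\alpha$ has framing $\f_1$, scaled by $a$, and $\beta$ has framing $\f_2$. Put
\[
R_s^+=\Delta\circ\Stab_s^+,\qquad
R^0=\frac{\E(a\gamma_1,\gamma_2)}{\E(\gamma_2,a\gamma_1)},\qquad
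R_s^-=(\Delta^{op}\circ\Stab_s^-)^{-1}.
\]
The next proposition shows that the inverse exists. The geometric $R$-matrix is therefore
\[
(\Stab^-_s)^{-1}\Stab_s^+=R_s^-R^0R_s^+ .
\]
For $\alpha\in\sK_\gamma$ define a series with coefficients on $\M_{\gamma-\bk}\times\fM_\bk$ by
\begin{equation}\label{eq:rho}
\rho_\bk(\alpha)=\frac{(\Psi_s\alpha)(V\oplus a^{-1}K)}{\E(\gamma-\bk,\,a^{-1}\bk)},
\end{equation}
where $K$ is the tautological bundle on $\fM_\bk$.

\begin{prop}\label{prop:R}
We have $R_s^+=\sum_\bk R^+_{s,\bk}$, where $R^+_{s,\mathbf 0}=1$ and
\[
R^+_{s,\bk}(\alpha\boxtimes\beta)=(1\times\act)\big(\rho_\bk(\alpha)\boxtimes\beta\big).
\]
For $\bk\ne\mathbf 0$, the exponents of $a$ in $R^+_{s,\bk}$ satisfy
\begin{equation}\label{eq:degree}
\text{exponents}>-s\cdot\bk\ \text{ at }a=0,\qquad\text{exponents}<-s\cdot\bk\ \text{ at }a=\infty .
\end{equation}
The operators $(R_s^-)^{\pm1}$ are also unipotent. Their components moving dimension $\bk\ne\mathbf 0$ from the second factor to the first satisfy \eqref{eq:degree} with $s\cdot\bk$ in place of $-s\cdot\bk$.
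\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:green} to $x=\Psi_s\alpha$. The type $\kappa_1$ is unframed and stable, hence zero. So $\sigma_1$ is stable, $\sigma_2=\bk$ is unframed, and the ratio of Euler classes is $1$. This gives the formula. For $\bk=\mathbf 0$ we recover the restriction of $\Psi_s\alpha$ to the stable locus, which is $\alpha$.

Let $c=c(\gamma-\bk,\bk)$. By \eqref{eq:window}, the numerator of \eqref{eq:rho} has exponents in $-s\cdot\bk+[-c/2,c/2]$. The denominator has leading exponents $-c/2$ at $0$ and $c/2$ at $\infty$. This proves \eqref{eq:degree}; the inequalities are strict because $s\cdot\bk\notin\frac12\mathbb Z$.

The same computation applies to $\Stab_s^-$, with $aK$ in place of $a^{-1}K$. The bounds are linear in $\bk$, so they pass to the inverse.
\end{proof}

The image of $\Stab_s^+$ is supported on representations with a subobject of type $\gamma_1$. These form a union of attracting sets, of the given fixed component and of lower ones. The diagonal term is $\E(a\gamma_1,\gamma_2)$, and \eqref{eq:degree} is the degree axiom. So $\Stab^\pm_s$ are the stable envelopes in the symmetrised normalisation.

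\subsection{Duality}

\begin{prop}\label{prop:dual}
The kernel of $R_s^-$ is the transpose of the kernel of $R_{-s}^{+,\vee}$.
\end{prop}

\begin{proof}
Consider the convolution $P=(\Stab_{-s}^{+,\vee})^t\circ\Stab_s^-$. The first kernel is supported where all $B_2pA_1$ vanish, and the second where all $B_1pA_2$ vanish. On each support, the remaining generating invariants of weight zero take the same values as at the corresponding point of the fixed locus. So on the intersection the image in the affine quotient is determined by that point. The pushforward defining $P$ is therefore proper, and $P$ is a Laurent polynomial in $a^{1/2}$.

By \eqref{eq:pairing}, $P=(R_{-s}^{+,\vee})^t(R_s^-)^{-1}$ in both expansions. Its diagonal part is $1$. By Proposition~\ref{prop:R}, its component moving dimension $\bk\neq\mathbf 0$ has all exponents greater than $s\cdot\bk$, and also all exponents less than $s\cdot\bk$. This component is therefore zero, and $P=1$.
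\end{proof}

\subsection{The quantum loop group}

Regard the first factor as auxiliary. Let $M$ be one of $R_s^\pm,R^0$, and let $y\in\sK^\vee(\f_1)$ and $\alpha\in\sK(\f_1)$. Then $x\mapsto\langle y,M(\alpha\boxtimes x)\rangle$ is a series of operators on every $\sK(\f_2)$. A \emph{matrix coefficient} of $M$ is the coefficient of a power of $a$ times a character of $T_{\f_1}$ in either expansion of this series.

\begin{defn}\label{def:U}
The algebra $U_\F^\pm\subset\prod_{\f\in\F}\operatorname{End}\sK(\f)$ is the $\sR$-algebra generated by the matrix coefficients of $R_s^\pm$, for all slopes $s$ and all $\f_1\in\F$. The quantum loop group $U_\F$ is generated by $U_\F^+$, $U_\F^-$ and $\A^0$.
\end{defn}

By \eqref{eq:cartan}, $\A^0$ contains the matrix coefficients of $R^0$. Thus $U_\F$ is the algebra of the factorised $R$-matrix, extended by all tautological operators.

\section{Isomorphism of the two halves}\label{sec:halves}

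Let $C^+\subset\A^+$ be the subalgebra generated by the coefficients of the series $\langle y,\rho_\bk(\alpha)\rangle$, where the pairing is taken along the framed factor. Let $C^\vee\subset\A^\vee$ be generated by the coefficients of $\langle\rho^\vee_\bk(y),\alpha\rangle$. These have nilpotent support because $y$ does. Propositions~\ref{prop:R} and~\ref{prop:dual} give
\begin{equation}\label{eq:images}
U_\F^+=\text{image of }C^+,\qquad U_\F^-=\text{image of }(C^\vee)^{op}.
\end{equation}
It remains to compute $C^+$ and $C^\vee$, and to prove that the actions are faithful.

Here are the two conditions of Theorem~\ref{thm:B}. Whenever they are used, all groups are tensored with $\sR'$ before series or operator algebras are formed.
\begin{itemize}
\item[(N)] For each $\bn\ne\mathbf 0$ there is $\f\in\F$ such that $1-\hbar_\f^\bn$, viewed as a Laurent polynomial on $T_\f$, has a coefficient invertible in $\sR'$.
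\item[(K)] For all framings in $\F$, the groups $\sK_\gamma$ and $\sK_\gamma^\vee$ are finitely generated projective $\sR_\f\otimes\sR'$-modules in perfect duality. The exterior product maps from $\sK_\gamma\otimes\sK_{\gamma'}$ and $\sK_\gamma\otimes\sH_\bn$ are isomorphisms, and likewise for the nilpotent groups.
\end{itemize}

\subsection{Vacuum coefficients}

For $X\in\sH_{(\bn,\f)}$ let $X|_0$ be its restriction to $A=B=0$, and put
\[
\nu(X)=\frac{X|_0(a^{-1}K)}{\E(\emptyset_\f,a^{-1}\bn)} .
\]
Let $\partial X$ be the expansion of $\nu(X)$ at $0$ minus its expansion at $\infty$.

\begin{lem}\label{lem:nu}
The following statements hold, as do their nilpotent versions.
\begin{enumerate}
\item[(i)] The coefficients of $\nu(\Psi_s\alpha)$ lie in $C^+$.
\item[(ii)] For unframed $F$ we have $\nu(X*F)=\nu(X)*F(a^{-1}K)$. In particular $\partial(\emptyset_\f*F)=0$.
\item[(iii)] If $F\in\sH_\bn$ has degree $d$, the coefficient of $a^{-d}$ in $\partial(F*\emptyset_\f)$ is a signed character times $(1-\hbar_\f^\bn)F$.
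\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\nu(\Psi_s\alpha)=\rho_\bn(\alpha)$.

(ii) Let $F\in\sH_\bk$. On the Hall correspondence, $B$ is unconstrained and $A$ must land in the subobject. So the excess bundle for restriction to $A=B=0$ is $N(\emptyset_\f,\bk)$, and
\[
(X*F)|_0=X|_0*\big(\E(\emptyset_\f,\bk)F\big).
\]
Divide by $\E(\emptyset_\f,\bn-\bk)\E(\emptyset_\f,\bk)$.

(iii) The class $F*\emptyset_\f$ is pushed forward from $\{B=0\}$. Hence
\[
\nu(F*\emptyset_\f)=a^{-d}F\,\frac{\E(a^{-1}\bn,\emptyset_\f)}{\E(\emptyset_\f,a^{-1}\bn)} .
\]
Apply \eqref{eq:cartan}, in which $h=\hbar_\f^\bn$.
\end{proof}

\begin{lem}\label{lem:large}
For each $N$, let $\f_N\in\F$ be a framing whose spaces $W_i^{in}$ are trivial of rank $2N$. Let $X_N$ be an object on $\fM_{(\bn,\f_N)}$. Suppose that $X_N$ is a summand of a factorisation whose terms are summands of bundles $U\otimes\mathcal O$, with the $G_\bn$-weights of $U$ in a finite set independent of $N$. Suppose also that $X_N|_0$ is homogeneous.

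Then for large $N$ the coefficients of $X_N|_0$, as a Laurent polynomial on $T_{\f_N}$, lie in $C^+$. In the nilpotent theory they lie in $C^\vee$.
\end{lem}

\begin{proof}
Fix a slope $s_0$ and put $s=s_0+(N,\dots,N)$. Let $K=\bigoplus_iV_i$. For $X_N\otimes(\det K)^N$, the left side of \eqref{eq:window} is bounded independently of $N$. The right side is $\frac12c(\bn-\bk,\bk)+N\sum_ik_i$. So for large $N$ this object lies in $\mathbb W_s$, and its class is $\Psi_s\alpha$ for some $\alpha$. If $X_N|_0$ has degree $d$, then up to a signed character of $T$
\[
\nu(\Psi_s\alpha)=\frac{a^{-d}X_N|_0}{\big(\wedge^*(aK^\vee)\big)^{2N}} .
\]
The leading coefficient at $a=0$ is $X_N|_0$. Apply Lemma~\ref{lem:nu}(i).
\end{proof}

\subsection{Faithfulness}

\begin{prop}\label{prop:faithful}
Assume {\rm(N)}, and let $M$ be an $\sR'$-module. If $F\in\sH_\bn\otimes M$ satisfies $F\cdot\emptyset_\f=0$ for all $\f\in\F$, then $F=0$. The same holds for $\sH_\bn^\vee$.
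\end{prop}

\begin{proof}
All the identities used below survive tensoring with $M$ and imposing nilpotent supports. We use induction on $\bn$, proving the statement for all parameter stacks $Y$ at once. The case $\bn=\mathbf 0$ is clear. Since $F\cdot\emptyset_{a\f}=\sum_da^dF_d\cdot\emptyset_\f$, we may assume that $F$ is homogeneous.

Let $\mathbf 0<\bk<\bn$. Applying Lemma~\ref{lem:green} to $F\cdot\emptyset_{a\f_1\oplus\f_2}=0$ gives
\[
(\act\times\act)\big(b\;\Delta_{\bn-\bk,\bk}(F)\boxtimes\emptyset_{\f_1}\boxtimes\emptyset_{\f_2}\big)=0 .
\]
Here $b$ is an invertible series of tautological classes on $\fM_\bk$, independent of $\f_2$. Apply the induction hypothesis coefficientwise in the second factor, with $\M_{(\bn-\bk,\f_1)}\times Y$ as parameter. Cancel $b$, and apply the hypothesis in the first factor, with $\fM_\bk\times Y$ as parameter. We conclude that $F$ restricts to zero on $\fM_{\bn-\bk}\times\fM_\bk$.

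Now take $\f$ as in (N), and let $X=F*\emptyset_\f$. Up to a line bundle, $X$ is the pullback of $F$ tensored with the Koszul factorisation of the coupling term along $\{B=0\}$. So $X$ restricts to zero on $\M_{(\bn-\bk,\f)}\times\fM_\bk$ for $\mathbf 0<\bk<\bn$. It does so for $\bk=\mathbf 0$ by assumption.

By Proposition~\ref{prop:KN}, $X=\emptyset_\f*F'$ for some $F'$. Lemma~\ref{lem:nu}(ii) and (iii) then give $(1-\hbar_\f^\bn)F=0$. Hence $F=0$ by (N).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

For a free framing, $\hbar_\f^\bn$ is a positive power of $u$ when $\bn\neq\mathbf 0$. So (N) holds over $\sR$, and both actions are faithful by Proposition~\ref{prop:faithful}. In view of \eqref{eq:images}, we must show that $C^+=\A^+$ and $C^\vee=\A^\vee$.

Let $F$ be a homogeneous object on $\fM_\bn$. It is a summand of a locally free factorisation, and each term of that factorisation is a summand of some $U\otimes\mathcal O$. A free framing has no coupling term, so $F$ pulls back to an object $X_N$ on $\fM_{(\bn,\f_N)}$ with $X_N|_0=F$. Lemma~\ref{lem:large} gives $F\in C^+$.

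Now let $G$ be a homogeneous nilpotent object for $-\varphi$. Choose finitely many entries of the maps $BpA$ which, together with the traces of cycles, generate the invariant functions. Let $X_N$ be the pullback of $G$ tensored with the Koszul complex of these entries. It has nilpotent support, and the Koszul complex introduces no new $G_\bn$-weights. Each entry is linear in $B$, so
\[
X_N|_0=G\prod_j(1-\chi_ju^{-1})
\]
for certain characters $\chi_j$ of $T$. The coefficient of $u^0$ is $G$. Lemma~\ref{lem:large} gives $G\in C^\vee$. \qed

\subsection{Smaller families of framings}

\begin{prop}\label{prop:generate}
Under {\rm(K)} and {\rm(N)} we have $\A^\pm\cong U_\F^\pm$ over $\sR'$.
\end{prop}

\begin{proof}
By \eqref{eq:images} and Proposition~\ref{prop:faithful}, it suffices to show that $C^+=\A^+$ and $C^\vee=\A^\vee$. We prove that $\sH_\bn\subset C^+$ by induction on $\bn$. Let $F\in\sH_\bn$ be homogeneous, and take $\f$ as in (N). By Proposition~\ref{prop:KN} and (K),
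\[
F*\emptyset_\f=\emptyset_\f*F'+\sum_j\Psi_s(\alpha_j)*F_j,\qquad F_j\in\sH_{\bk_j},\quad\bk_j<\bn .
\]
Apply $\partial$ and use Lemma~\ref{lem:nu}. The first term on the right contributes zero. The coefficients of the others lie in $C^+$, by (i), (ii) and the induction hypothesis. By (iii) and (N), $F\in C^+$.

For $G\in\sH_\bn^\vee$, the class $G*\emptyset_\f$ is nilpotent. The same argument then applies with nilpotent supports.
\end{proof}

\section{Triangular decomposition and coproduct}\label{sec:triangular}

In this section we assume (K) and (N) and work over $\sR'$.

\subsection{Normal ordering}

\begin{prop}\label{prop:order}
The span $\mathcal N=\A^+\A^0\A^-$ is a subalgebra. Hence it equals $U_\F$.
\end{prop}

\begin{proof}
On a Hall correspondence, the class of $V_i$ is the sum of the classes of the subobject and the quotient. Expanding exterior powers gives $\A^0\A^+\subset\A^+\A^0$ and $\A^-\A^0\subset\A^0\A^-$.

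We prove $\A^-_\bm\A^+\subset\mathcal N$ by induction on $\bm$. By the previous paragraph, this inclusion implies $\A_\bm^-\mathcal N\subset\mathcal N$. So by Proposition~\ref{prop:generate} it suffices to show that $G^tF\in\mathcal N$ when $F\in\A^+$ and $G^t$ is a matrix coefficient of $R^-_{s,\bm}$. Here $R^-_{s,\bm}$ is the component of $R_s^-$ that raises the auxiliary dimension by $\bm$.

Consider $\Xi=R_s^-\,\Delta^{op}(F)\,(R_s^-)^{-1}$. For nilpotent $y$, Proposition~\ref{prop:dual} and \eqref{eq:pairing} give
\[
\langle y,\Xi x\rangle=\big\langle\Stab_{-s}^{+,\vee}y,\;F\cdot\Stab_s^-x\big\rangle .
\]
On the support of the first argument, all generating invariants vanish except possibly the entries of $B_1pA_2$. On the support of the second there is a subobject with framing $\f_2$, so these entries vanish as well. The intersection is thus nilpotent, hence proper. It follows that the two expansions of $\Xi$ are one and the same Laurent polynomial.

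The component of $\Xi$ raising the auxiliary dimension by $\bm$ is
\[
R^-_{s,\bm}(1\otimes F)+\sum_{\substack{\bm_1+\bm_2+\bm_3=\bm\\ \bm_1<\bm}}R^-_{s,\bm_1}\;\Delta^{op}(F)_{\bm_2}\;\big((R_s^-)^{-1}\big)_{\bm_3}.
\]
By Lemma~\ref{lem:green} and \eqref{eq:cartan}, the matrix coefficients of $\Delta^{op}(F)$ lie in $\A^+\A^0$. Insert dual bases of the auxiliary spaces. Each matrix coefficient of the sum is then a finite sum of elements of the spaces $\A^-_{\bm_1}\A^+\A^0\A^-$, and these lie in $\mathcal N$ by induction.

So the two expansions of $R^-_{s,\bm}(1\otimes F)$ have the same matrix coefficients modulo $\mathcal N$. By Proposition~\ref{prop:R}, one expansion involves only exponents greater than $s\cdot\bm$, and the other only exponents less than $s\cdot\bm$. Both therefore vanish modulo $\mathcal N$.
\end{proof}

\subsection{Linear independence}

\begin{prop}\label{prop:pbw}
Multiplication $\A^+\otimes\A^0\otimes\A^-\to U_\F$ is injective.
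\end{prop}

\begin{proof}
Let $\xi\ne0$ lie in the kernel. Let $(\bn,\bm)$ be maximal among the bidegrees in which $\xi$ has a nonzero component, and write that component as $\sum_jF_j\otimes h_j\otimes G_j$.

Let $\xi$ act on $\sK(a\f_1\oplus\f_2\oplus b\f_3)$. Over the field of fractions, two applications of $\Delta$ identify this module with a triple tensor product. Consider the block
\[
\emptyset_{\f_1}\otimes\sK_{(\bv,\f_2)}\otimes\sK_{(\bm,\f_3)}\longrightarrow\sK_{(\bn,\f_1)}\otimes\sK_{(\bv,\f_2)}\otimes\emptyset_{\f_3}.
\]
Only bidegrees at least $(\bn,\bm)$ can contribute, so only our component does. Moreover, $F_j$ must act on the first factor alone, and $G_j^t$ on the last factor alone. By Lemma~\ref{lem:green} and \eqref{eq:pairing}, these terms are $F_j\otimes1\otimes1$ and $1\otimes1\otimes G_j^t$. Since $\f_2$ and $\bv$ are arbitrary, we get
\begin{equation}\label{eq:three}
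\sum_j(F_j\cdot\emptyset_{a\f_1})\otimes\sigma(h_j)\otimes(G_j\cdot\emptyset_{b\f_3})=0 .
\end{equation}
Here $\sigma$ is the substitution that adds $a\f_1\oplus b\f_3$ to the framing.

We claim that $\sigma$ is an automorphism of $\A^0$ over the field of fractions. Consider the polynomial algebra on the generators of $\A^0$, with the functions of $\bv$ as coefficients. On it, $\sigma$ is a locally finite automorphism: it is unipotent on exterior powers and rescales or fixes the other generators. It preserves the ideal of relations, because $\sigma(h)$ acts on $\sK(\f_2)$ as $h$ acts on $\emptyset\otimes\sK(\f_2)\otimes\emptyset$. The induced map on $\A^0$ is surjective and locally finite, hence bijective.

We may therefore remove $\sigma$ from \eqref{eq:three}. The resulting identity holds before passing to fractions, since the outer modules are projective and $\A^0$ is torsion-free. It holds for all $\f_1$ and $\f_3$. Applying Proposition~\ref{prop:faithful} to the first factor and then to the last gives $\sum_jF_j\otimes h_j\otimes G_j=0$, a contradiction.
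\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Propositions~\ref{prop:generate}, \ref{prop:order} and~\ref{prop:pbw} give everything except the statement about coproducts. Since $\Delta\circ\Stab_s^+=R_s^+$, for any $x\in U_\F$ we have
\[
(\Stab_s^+)^{-1}\,x\,\Stab_s^+=(R_s^+)^{-1}\big(\Delta\,x\,\Delta^{-1}\big)R_s^+ .
\]
For $x\in\A^+$, the middle factor is the Drinfeld coproduct \eqref{eq:green}. For $x=G^t$, it is the transpose of $\Delta^{op,\vee}(G)$, by \eqref{eq:pairing}. For $x\in\A^0$, it is given by additivity of the tautological bundles. \qed

\section{The Maulik--Okounkov quantum loop group}\label{sec:MO}

\subsection{Dimensional reduction}

Let $Q$ be any quiver. Its triple has arrows $X_e,Y_e,\omega_i$ of weights $t_e^{-1},t_eq^{-1},q$, and potential $\tr(\omega\mu)$, where $\mu$ is the moment map. We use graded factorisations in which $\omega$ has weight $2$. The \emph{Nakajima framings} have $W^{out}=q^{-1}W^{in}$ and coupling term $\tr(B\omega A)$. Let $\F$ be the family of these framings.

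At a critical point, $\omega$ commutes with the arrows and $\omega A=0$. So at a stable critical point $\omega=0$, and the critical locus in $\M_\gamma$ is the Nakajima variety. Koszul duality \cite{Is13,PT25} identifies $\A^+$ with the preprojective KHA $\A_Q^+$, up to the usual twists by line bundles. It identifies $\sK_\gamma$ with the $K$-theory of the Nakajima variety, and $\sK_\gamma^\vee$ with that of its nilpotent subvariety. We identify the formal factor $\Theta^{1/2}_\gamma$ with the square root of the determinant of the standard polarisation.

Under Koszul duality, restriction to a fixed locus acquires the Euler class of the moving part of the moment map. So $\Delta$ becomes restriction divided by the symmetrised Euler class of the repelling normal bundle, up to a bicharacter. Choose $\epsilon$ so that this is the normalisation of \cite{OS22}. By Proposition~\ref{prop:R} and uniqueness, $\Stab_s^\pm$ are then the stable envelopes of \cite{O15,OS22}; see also \cite{COZZ1}.

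By \cite[\S7.3]{Nak01}, $\sK_\gamma$ and $\sK^\vee_\gamma$ are free of finite rank and in perfect duality. The proof there stratifies both varieties by affine bundles over projective fixed components whose diagonals decompose. It is not affected by loops or by the choice of torus. It also gives the K\"unneth formula against the coherent $K$-theory of any quotient stack. (The same argument proves (K) over $\sR$ for the free framings of any symmetric quiver with zero potential.)

In \cite{Z25} the halves of $U^{MO}$ are generated by the matrix coefficients of the wall $R$-matrices. This agrees with Definition~\ref{def:U}. Indeed, the product of the wall $R$-matrices between two slopes is
\[
(\Stab^+_{s'})^{-1}\Stab^+_s=(R^+_{s'})^{-1}R_s^+ .
\]
By \eqref{eq:degree}, $R^+_{s'}$ tends to $1$ at $a=0$ as $s'\to-\infty$, and at $a=\infty$ as $s'\to+\infty$. So the two sets of matrix coefficients generate the same algebra. The negative half is treated in the same way.

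Finally, for Nakajima framings the only scalar functions occurring in \eqref{eq:cartan} are monomials in $q^{\pm v_i/2}$ and $q^{\pm w_i/2}$. One may keep only these in $\A^0$, as in \cite{N23,Z25}, without changing Section~\ref{sec:triangular}.

\subsection{Proof of Theorem~\ref{thm:C}(a)}

Let $\sR'=\sR[(1-q^k)^{-1}:k\ge1]$. A framing of dimension $\mathbf e_i$ has $\hbar_\f^\bn=q^{-n_i}$, so (N) holds.

The algebra $\A_Q^{nilp}$ consists of classes supported where the doubled quiver acts nilpotently, whereas $\A^\vee$ also requires $\omega$ to be nilpotent. Tensoring with the Koszul complex of the functions $\tr\omega_i^k$, for $1\le k\le n_i$, maps the first group to the second. Here we use that $\omega$ commutes with the arrows on the critical locus. Both composites with the natural map are multiplication by $\prod_{i,k}(1-q^{-k})$. So the two groups agree over $\sR'$, and the same is true with parameters.

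Over $\sR'$, all the groups in (K) are therefore coherent $K$-groups, and (K) holds by Nakajima's theorem. Theorem~\ref{thm:B} applies. \qed

\subsection{The integral positive half}

Let $T$ now be the full torus. For a tautological class $f$ on $\fM_\bn$, put
\[
\iota(f)=f\cdot[\mathcal O_{\{\omega=0\}}]\in\sH_\bn .
\]
Up to a unit, this is Koszul dual to $f$ times the virtual structure sheaf of the preprojective stack. Let $\A^\circ\subset\A^+$ be the subalgebra generated by the classes $\iota(f)$.

The next lemma is essentially \cite[Proposition 2.2]{JN26}. We give a direct proof in our conventions.

\begin{lem}\label{lem:loop}
Every class in $\sH_\bn$ supported where $\omega$ is nilpotent lies in $\A^\circ$.
\end{lem}

\begin{proof}
Move the auxiliary weight $2$ from $\omega$ to the arrows $Y_e$. The two gradings differ by a cocharacter of $T$, so the category does not change (compare \cite{ZZ26}). Koszul duality in the variables $Y_e$ identifies the $K$-group with these supports with the coherent $K$-group of the stack
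\[
\{(\omega,X):[\omega,X]=0,\ \omega\text{ nilpotent}\}.
\]
Stratify this stack by the orbit $O$ of $\omega$. Let $\bm_j$ count the Jordan blocks of size $j$. The stratum is a vector space modulo the stabiliser of $\omega$, so its $K$-group is generated by the structure sheaf over the representation ring of $T\times\prod_jG_{\bm_j}$. By induction on orbits, it suffices to lift every class on the stratum to a combination of products of classes $\iota(f)$ supported over $\overline O$.

Put $\bn_j=\sum_{l\ge j}\bm_l$, and let $f_j$ be tautological on $\fM_{\bn_j}$. The product $\iota(f_1)*\cdots*\iota(f_r)$ is pushed forward from the space of flags $V^\bullet$ that are preserved by $X$ and $Y$ and satisfy $\omega V^j\subset V^{j-1}$. It is supported over $\overline O$, and over $O$ the flag is $V^j=\ker\omega^j$.

Over $O$, the Koszul dual of this product is $f_1\cdots f_r$ times a fixed line bundle on the derived kernel of
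\[
[\omega,-]:\{X:XV^j\subset V^j\}\longrightarrow\{X:XV^j\subset V^{j-1}\}.
\]
The kernel consists of all $X$ commuting with $\omega$. It has dimension $\sum_{e:i\to i'}\sum_jn_{j,i}n_{j,i'}$, which is the difference of the dimensions of the two sides. So the map is surjective, and the derived kernel is the stratum itself.

Finally, $V^j/V^{j-1}$ is the sum of the multiplicity spaces of the blocks of size at least $j$, twisted by powers of $q$. By descending induction on $j$, the products $f_1\cdots f_r$ span the representation ring of $T\times\prod_jG_{\bm_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Every $\alpha\in\sK_\gamma$ is supported on the critical locus, where $\omega=0$. Nilpotency of $\omega$ is a closed condition on the affine quotient. Hence $\Psi_s\alpha$ and the coefficients of $\rho_\bk(\alpha)$ are supported where $\omega$ is nilpotent. By Lemma~\ref{lem:loop}, $C^+\subset\A^\circ$.

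Conversely, the framed potential $\tr\omega(\mu+AB)$ vanishes on $\{\omega=0\}$. Let $f$ be an irreducible representation of $G_\bn$, and let $X_N$ be $f$ times the Koszul factorisation of this locus. Its terms are twists of $f\otimes\wedge^j(\operatorname{Lie}G_\bn)$, which do not depend on the framing, and $X_N|_0=\iota(f)$. Lemma~\ref{lem:large} gives $\iota(f)\in C^+$. Thus $C^+=\A^\circ$.

The module $\A^+$ is torsion-free \cite[Lemma 2.4.2]{VV22} and acts faithfully after localisation, by (a). So it acts faithfully, and \eqref{eq:images} gives $U^{MO,+}\cong\A^\circ$.

In dimension $\mathbf e_i$ the potential vanishes and $\sH_{\mathbf e_i}\cong\sR[z^{\pm1}]$. There $\iota(f)=(1-q^{-1})f$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(c)]
For $Q=A_1$ we have $\fM_n=[\mathfrak{gl}_n/GL_n]$ with zero potential. Restrict to the slice of companion matrices. This is an affine space with weights $q,q^2,\dots,q^n$, and it meets the nilpotent cone only at its origin. The resulting map $\sH_n\to\sR$ is surjective. It sends every class with nilpotent support, and hence all of $\A^\circ_n$, to a multiple of $\prod_{k=1}^n(1-q^{-k})$. So this product is a unit in $\sR'$ whenever $\A_n^\circ\otimes\sR'=\sH_n\otimes\sR'$.
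\end{proof}

\end{document}
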